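\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=3.35cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HZ}{H\underline{\Z}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gritschacher and Hausmann which expresses the space of commuting $n$--tuples in the stable unitary group, with its action by complex conjugation, through Real K-theory. The theory of equivariant $\Gamma$--spaces is replaced by one quasifibration argument, which also covers the space of representations.
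\end{abstract}

\title{Commuting matrices and Real K-theory via quasifibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Given a topological group $G$, let
\[ C_n(G)=\Hom(\Z^n,G)\subset G^{\times n} \]
be the space of $n$--tuples of pairwise commuting elements, and let $\Rep_n(G)$ be its orbit space under simultaneous conjugation. For the homotopy theory of these spaces and their role in commutative K-theory, see \cite{AC07,ACG10,AG15}.

When $G$ is the stable unitary group $U$, complex conjugation turns them into $C_2$--spaces $C_n^{\R}$ and $\Rep_n^{\R}$, whose fixed points are the corresponding spaces for the stable orthogonal group $O$. Gritschacher and Hausmann \cite{GH19} determined the equivariant homotopy types of both. The aim of this note is to give a simpler proof of their theorem.

Let $k\R$ be the connective spectrum of Atiyah's Real K-theory \cite{Ati66}. As in \cite{GH19}, this means the genuine $C_2$--spectrum given by Segal's configuration space model \cite{Seg77}, which is recalled below. Let $\HZ$ be the Eilenberg--MacLane spectrum of the constant Mackey functor, and let $S^\sigma$ be the sphere of the sign representation, that is, the unit circle in $\C$ with complex conjugation and basepoint $1$. A $C_2$--equivalence is an equivariant map which is a weak equivalence on underlying spaces and on fixed points, or a zig-zag of such maps.

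\begin{Theorem}[Gritschacher--Hausmann]\label{thm:main}
For every $n$ one has $C_2$--equivalences
\[ C_n^{\R}\simeq\Omega^\infty(k\R\wedge(S^\sigma)^{\times n})\,,\hspace{0.8cm}\Rep_n^{\R}\simeq\Omega^\infty(\HZ\wedge(S^\sigma)^{\times n})\,, \]
and they identify the quotient map $C_n^{\R}\to\Rep_n^{\R}$ with the map induced by the $0$--th Postnikov section $k\R\to\HZ$.
\end{Theorem}

The underlying equivalences also follow from work of Lawson \cite{Law06,Law09}. The equivariant proof in \cite{GH19} views commuting matrices as labelled configurations on a torus. It then checks that the labels form a cofibrant and special $C_2$--$\Gamma$--space and that the components form a group, and it applies the equivariant delooping theorem for $\Gamma$--spaces \cite{Shi89}, \cite[Appendix B]{Sch18} and Blumberg's theorem on assembly maps \cite{Blu06}.

We keep the first step and use none of the others. Instead we show directly that configuration spaces turn a cofibre sequence $A\to X\to X/A$ into a fibre sequence whenever the \emph{underlying} space of $A$ is connected. There is no condition on $A^{C_2}$, so this applies to the torus with its $2^n$ fixed points. Two observations make the argument short. First, twice a real configuration is the sum of a complex configuration and its conjugate, so it can be moved to the basepoint. Second, every configuration misses some slice of a collar of $A$, and the resulting open cover makes an induction on the rank unnecessary. Both deloopings and the assembly map are then handled by this one fibre sequence, for $k\R$ and $\HZ$ at the same time.

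\begin{Remark}
Proving excision by a quasifibration is the method of Dold and Thom \cite{DT58}, carried over to K-homology by Segal \cite{Seg77}. The closest equivariant arguments are those of Vel\'asquez \cite{Vel12}, for linear actions on the labels and complexes with connected fixed point spaces, and of Gaudens and Markert \cite{GM13}, who deloop an operator model of $k\R$ itself. Both use the Dold--Thom criterion for a filtered base. Cutting at a gap in the spectrum is a familiar device, see \cite{AS69}. That excision together with a statement like Lemma \ref{lem:free} yields deloopings by representations is the principle behind \cite{Shi89,Blu06}. The equivariant Dold--Thom theorem is known, see \cite{dS03}. The homeomorphism \eqref{eq:spectral} is from \cite{GH19}, and for $n=1$ from Harris \cite{Har80}.
\end{Remark}

\section{Proof of the main result}

We begin with configurations on an arbitrary space and specialize to the torus at the end. A \emph{complex} is a finite based $C_2$--CW complex, and it is \emph{connected} if its underlying space is. We write $\tau$ for the generator of $C_2$ and $H$ for either of its subgroups. A point of a homotopy fibre is a point of the source together with a path from the basepoint to its image. A surjection is a \emph{quasifibration} if every fibre includes into the corresponding homotopy fibre by a weak equivalence. We use three standard facts.
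\begin{enumerate}[(A)]
\item A map which is a quasifibration over each member of an open cover closed under finite intersections is a quasifibration \cite[Satz 2.2]{DT58}.
\item Any two linear isometric embeddings between real inner product spaces of countably infinite dimension are homotopic through such embeddings \cite[Lemma I.1.3]{May77}.
\item Let $E$ be an orthogonal $C_2$--spectrum. For a pair of complexes $A\subset X$, the map $E\wedge A\to\hofib(E\wedge X\to E\wedge X/A)$ is a stable equivalence \cite[Section III.3]{MM02}. So is the map $E\wedge S^\sigma\to\sh^\sigma E$ given by the structure maps $E(V)\wedge S^\sigma\to E(V\oplus\sigma)$ \cite[Proposition 3.1.25]{Sch18}.
\end{enumerate}

Let $A$ be a based compact Hausdorff space and $W$ a complex inner product space of dimension $m<\infty$. Let $F(A;W)$ be the set of finite sums $c=\sum L_i[x_i]$ of points $x_i\in A$ labelled by pairwise orthogonal subspaces $L_i\subset W$, subject to
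\[ L[*]=0=0[x]\,,\hspace{0.8cm} L[x]+L'[x]=(L\oplus L')[x]\,. \]
It gets the coarsest topology in which $c(f)=\sum f(x_i)\pr_{L_i}\in\End(W)$ is continuous in $c$ for each continuous $f\co A\to\C$ with $f(*)=0$. These functions separate configurations, and the surjection
\begin{equation}\label{eq:quotient}
\{\text{orthonormal bases of }W\}\times A^{\times m}\to F(A;W)\,,\hspace{0.8cm}(w,x)\mapsto\textstyle\sum\C w_i[x_i]
\end{equation}
is continuous. So $F(A;W)$ is compact Hausdorff and \eqref{eq:quotient} is a quotient map. Replacing each label by its dimension identifies $F(A;W)/U(W)$ with the $m$--th symmetric product of $A$, which we denote by $Sp(A;W)$. For $W$ of countably infinite dimension we take colimits over finite dimensional subspaces, and we omit $W$ if it is $\C^\infty$. If $A$ is a $C_2$--space and $W$ has a real form, then $C_2$ acts by $\tau c=\sum\overline{L_i}[\tau x_i]$.

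From now on $M$ stands for $F$ or $Sp$. The space $M(A;W)$ is functorial for based maps of $A$ and isometric embeddings of $W$, and it preserves equivariant homotopies in both variables. Inclusions of compact subspaces of $A$ induce embeddings, and every compact subset of $M(A)$ lies in some $M(A;\C^m)$. We write $\langle c\rangle$ for the span of the labels of $c$ away from the basepoint. Two configurations can be added if their spans are orthogonal. For $M=Sp$ this condition is to be omitted, and a label is to be read as its dimension.

\begin{Lemma}\label{lem:add}
Let $A$ be a connected complex. Let $W$ and $\cU$ be complex inner product spaces of finite and of countably infinite dimension, with real forms if $H=C_2$. For every $c\in M(A;W)^H$ the map
\[ c\oplus-\co M(A;\cU)^H\to M(A;W\oplus\cU)^H \]
is a homotopy equivalence.
\end{Lemma}
\begin{proof}
For $c=0$ this follows from (B): after choosing real forms if $H$ is trivial, any real isometric isomorphism $W\oplus\cU\to\cU$ induces a homotopy inverse.

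Next, $c\oplus c$ can be joined to $0$ in $M(A;W\oplus W)^H$. Moving each point to the basepoint gives a path $c_t$ from $c$ to $0$ in $M(A;W)$, which settles the case of trivial $H$. For $H=C_2$ consider the isometries $j_\pm\co W\to W\oplus W$, $w\mapsto(w,\pm iw)/\sqrt2$. They are conjugate to each other, have orthogonal images, and satisfy $j_+L\oplus j_-L=L\oplus L$ for all $L\subset W$. Hence
\[ j_+c_t+\tau(j_+c_t)=j_+c_t+j_-(\tau c_t) \]
is a path of fixed points from $c\oplus c$ to $0$. For $M=Sp$ this path is $c_t+\tau c_t$.

Now apply $c\oplus-$ three times in succession. The composite of the first two maps and that of the last two are homotopic to maps of the form $0\oplus-$, so they are homotopy equivalences. Therefore all three maps are homotopy equivalences.
\end{proof}

The next statement is the heart of the proof.

\begin{Prop}\label{prop:fibre}
If $A$ is a connected subcomplex of a complex $X$, then
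\[ M(A)\to\hofib\bigl(M(X)\to M(X/A)\bigr) \]
is a $C_2$--equivalence.
\end{Prop}
\begin{proof}
Replacing $X$ by the unreduced mapping cylinder of $A\subset X$ does not change the based $C_2$--homotopy types of $X$ and $X/A$. So we may assume that $A=A\times\{0\}$ has a collar $A\times[0,1]$ in $X$. We show that $p\co M(X)^H\to M(X/A)^H$ is a quasifibration. A configuration $y$ in the base can be regarded as a configuration on $X\setminus A$, and
\begin{equation}\label{eq:fibre}
p^{-1}(y)=y+M(A;\langle y\rangle^\perp)^H\,.
\end{equation}
In particular $p$ is surjective and $p^{-1}(0)=M(A)^H$.

For an interval $J=[a,b]$ with $0<a<b<1$, let $N_J\subset M(X/A)^H$ consist of the configurations with no point in $A\times J$. This set is open, because its complement meets each $M(X/A;\C^m)$ in a compact set, by \eqref{eq:quotient}. The $N_J$ cover the base, because configurations are finite. By (A) it suffices to show that $p$ is a quasifibration over a finite intersection $N$ of such sets. Among the intervals involved, let $[a,b]$ be one with the smallest left endpoint. Put $Z=X\setminus(A\times[0,b))$, and let $N'\subset N$ consist of the configurations lying in $Z$.

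\emph{Over $N'$ the map $p$ is a Serre fibration.} Let $y_t\co D\to N'$ be a homotopy of maps from a disc. A lift of $y_0$ has the form $y_0+e$ with $e\co D\to M(A)^H$, and both summands are continuous since $A$ and $Z$ are disjoint compact subsets of $X$. For $M=Sp$ the homotopy lifts to $y_t+e$. For $M=F$ all labels lie in some $\C^m$. The span $\langle y_t\rangle$ varies continuously, being the image of $y_t$ under $F(Z_+;\C^m)\to F(S^0;\C^m)=\bigsqcup_k\Gr_k(\C^m)$. Lifting in the bundle $U(m)^H\to\Gr_k(\C^m)^H$ gives a homotopy $g_t\co D\to U(m)^H$ with $g_0=\id$ and $g_t\langle y_0\rangle=\langle y_t\rangle$. Then $y_t+g_te$ is the required lift.

\emph{Over $N$ the map $p$ is a quasifibration.} Let $r_t\co X\to X$ be the $C_2$--homotopy which multiplies the collar coordinate by $1-t$ on $A\times[0,a]$, is the identity on $Z$, and is affine in that coordinate on $A\times[a,b]$. By the choice of $[a,b]$ it induces compatible deformation retractions of $N$ onto $N'$ and of $p^{-1}(N)$ onto $p^{-1}(N')$. Thus $r_1$ is a weak equivalence on homotopy fibres, and it remains to see that each map $r_1\co p^{-1}(y)\to p^{-1}(r_1y)$ is one. Write $y=y'+y''$ with $y'$ in $Z$ and $y''$ in $A\times(0,a)$. Under \eqref{eq:fibre} the map in question is
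\[ c\oplus-\co M(A;\langle y\rangle^\perp)^H\to M(A;\langle y''\rangle\oplus\langle y\rangle^\perp)^H\,, \]
where $c\in M(A;\langle y''\rangle)^H$ is the projection of $y''$ to $A$. This is an equivalence by Lemma \ref{lem:add}.
\end{proof}

To deloop by the sign representation we also need to understand free orbits.

\begin{Lemma}\label{lem:free}
Let $B$ be a finite based CW complex, and let $C_2$ exchange the summands of $B\vee B$. Projection to the first summand induces a homotopy equivalence $M(B\vee B)^{C_2}\to M(B)$.
\end{Lemma}
\begin{proof}
A fixed configuration is $c+\tau c$ with $c$ on the first summand. So for $M=Sp$ the map is a homeomorphism. For $M=F$ it is the inclusion of those $c$ for which $\langle c\rangle$ is orthogonal to its conjugate, that is, for which the bilinear form $\sum v_kw_k$ vanishes on $\langle c\rangle$. Define isometries of $\C^\infty$ on the standard basis by $\alpha(e_k)=e_{3k}$ and $\beta(e_k)=(e_{3k-1}+ie_{3k-2})/\sqrt2$. Join $\id$ to $\alpha$ through real isometries using (B), and then join $\alpha$ to $\beta$ by $\cos\theta\cdot\alpha+\sin\theta\cdot\beta$. Each isometry on this path multiplies the bilinear form by a scalar, and for $\beta$ the scalar is $0$. So the path deforms $F(B)$ into the subspace while carrying the subspace into itself.
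\end{proof}

For $c\in M(A)$ and a point $v$ of a complex $K$, let $v\wedge c\in M(K\wedge A)$ be the image of $c$ under $x\mapsto v\wedge x$. It depends continuously on $(v,c)$ by \eqref{eq:quotient}.

\begin{Prop}\label{prop:deloop}
For a connected complex $A$ and a real $C_2$--representation $V$, the map
\[ \eta\co M(A)\to\Omega^VM(S^V\wedge A)\,,\hspace{0.8cm}\eta(c)(v)=v\wedge c \]
is a $C_2$--equivalence.
\end{Prop}
\begin{proof}
Suspensions of $A$ are again connected and $\Omega^V$ preserves $C_2$--equivalences, so it suffices to treat $V=\R$ and $V=\sigma$.

For $V=\R$, let $I=[-\infty,\infty]$ be based at $\infty$, and apply Proposition \ref{prop:fibre} to $A\to I\wedge A\to S^1\wedge A$, with $A$ placed at $-\infty$. Since $M(I\wedge A)$ is $C_2$--contractible, $\Omega M(S^1\wedge A)$ includes into the homotopy fibre by a $C_2$--equivalence. The homotopy $\bigl(s\wedge c,(t\wedge c)_{t\leq s}\bigr)$, $s\in I$, deforms the inclusion of $M(A)$ into $\eta$.

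For $V=\sigma$, the underlying map has just been dealt with. Write $S^\sigma=\R\cup\{\infty\}$ with $\tau t=-t$, and put $Y=M(S^\sigma\wedge A)$. Restricting loops to $[-\infty,0]$ gives
\[ (\Omega^\sigma Y)^{C_2}=\hofib(Y^{C_2}\to Y)\,,\hspace{0.8cm}\eta(c)=\bigl(0\wedge c,(t\wedge c)_{t\leq0}\bigr)\,. \]
Let $B=(S^\sigma/[-\infty,0])\wedge A$. The collapse map $q\co Y\to M(B)$ is a non-equivariant homotopy equivalence, and it makes the path in $\eta(c)$ constant. So we have to show that $c\mapsto(0\wedge c,\mathrm{const})$ is a weak equivalence from $M(A)^{C_2}$ to the homotopy fibre of $q\co Y^{C_2}\to M(B)$. This last map factors as
\[ M(S^\sigma\wedge A)^{C_2}\to M((S^\sigma/S^0)\wedge A)^{C_2}\cong M(B\vee B)^{C_2}\to M(B)\,. \]
The first arrow has homotopy fibre $M(A)^{C_2}$ by Proposition \ref{prop:fibre}, and the second is an equivalence by Lemma \ref{lem:free}.
\end{proof}

For any complex $A$, the spaces $M_A(V)=M(S^V\wedge A)$ form an orthogonal $C_2$--spectrum $M_A$ whose adjoint structure maps are the maps $\eta$. Because \eqref{eq:quotient} is a quotient map, $F(-)$ is the usual extension of Segal's $\Gamma$--space of pairwise orthogonal subspaces. Thus $F_{S^0}=k\R$ by definition. Smashing configurations with points of $A$ defines the assembly map $M_{S^0}\wedge A\to M_A$.

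\begin{Prop}\label{prop:assembly}
The assembly map is a stable equivalence for every complex $A$.
\end{Prop}
\begin{proof}
Call $A$ good if this holds. For $V\neq0$ the complex $S^V\wedge A$ is connected. So for any pair $A\subset X$, Proposition \ref{prop:fibre} shows that $M_A\to\hofib(M_X\to M_{X/A})$ is a stable equivalence. By (C) and the five lemma, if two of $A$, $X$ and $X/A$ are good, then so is the third. Cones are good, so $A$ is good if and only if $S^1\wedge A$ is.

Clearly $S^0$ is good, and $S^\sigma$ is good by (C), since $M_{S^\sigma}=\sh^\sigma M_{S^0}$. Hence $S^\sigma/S^0\cong S^1\wedge(C_2)_+$ is good. It follows that all $S^k\wedge(C_2/H)_+$ are good, and we conclude by induction on the number of cells.
\end{proof}

Now we turn to matrices. Let $T=(S^\sigma)^{\times n}\subset\C^n$, with coordinate functions $z_1,\dots,z_n$, and consider
\begin{equation}\label{eq:spectral}
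F(T;\C^m)\to C_n(U(m))\,,\hspace{0.8cm}c\mapsto\bigl(\id+c(z_1-1),\dots,\id+c(z_n-1)\bigr)\,.
\end{equation}
The labels of $c$ are the joint eigenspaces of this tuple and the points of $c$ are the joint eigenvalues. So \eqref{eq:spectral} is a bijection by the spectral theorem. It is continuous, with compact source and Hausdorff target, and hence a homeomorphism. It also commutes with the actions of $U(m)$ and of complex conjugation. Passing to orbits and to the colimit over $m$, we obtain $C_2$--homeomorphisms
\[ F(T)\cong C_n^{\R}\,,\hspace{0.8cm}Sp(T)\cong\Rep_n^{\R}\,, \]
under which the quotient map is $\dim\co F(T)\to Sp(T)$.

\begin{Lemma}\label{lem:postnikov}
The spectrum $Sp_{S^0}$ is a model for $\HZ$, and $\dim\co k\R\to Sp_{S^0}$ is the $0$--th Postnikov section.
\end{Lemma}
\begin{proof}
By Proposition \ref{prop:deloop} we have $\pi_j^H(M_{S^0})=\pi_{j+k}(M(S^k)^H)$ whenever $k\geq\max(1,-j)$. The space $M(S^k)^H$ is path-connected, since the labels of a fixed configuration are $H$--invariant and its points can be moved to the basepoint. So both spectra are connective.

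The action on $Sp(S^1)$ is trivial, and multiplication $Sp(S^1)\to S^1$ is a weak equivalence by the Dold--Thom theorem \cite{DT58}. So the homotopy groups of $Sp_{S^0}$ are a copy of $\Z$ in degree $0$ for both $H$, and restriction is the identity. This characterizes $\HZ$.

Finally, \eqref{eq:spectral} identifies $F(S^1)$ with $U$. Since $C_2$ acts trivially on $S^1$, the involution is now transposition, and its fixed points are the symmetric unitary matrices $U/O$. The composite $F(S^1)^H\to Sp(S^1)\to S^1$ is the determinant, whose fibre $SU$ or $SU/SO$ is simply connected. So $\dim$ is an isomorphism on $\pi_0^H$ for both $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the model $\Omega^\infty E=\hocolim_k\Omega^{k(1+\sigma)}E(k(1+\sigma))$. The natural transformation $\dim$ and Lemma \ref{lem:postnikov} give a commutative diagram
\[
\begin{tikzcd}
C_n^{\R}\arrow[d] & F(T)\arrow[l,"\cong"']\arrow[r]\arrow[d] & \Omega^\infty F_T\arrow[d] & \Omega^\infty(k\R\wedge T)\arrow[l]\arrow[d]\\
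\Rep_n^{\R} & Sp(T)\arrow[l,"\cong"']\arrow[r] & \Omega^\infty Sp_T & \Omega^\infty(\HZ\wedge T)\arrow[l]
\end{tikzcd}
\]
whose right hand column is induced by the Postnikov section. The torus $T$ is connected, so the middle horizontal maps are $C_2$--equivalences by Proposition \ref{prop:deloop}. The right hand horizontal maps are $C_2$--equivalences by Proposition \ref{prop:assembly}.
\end{proof}

\section{Homotopy groups}

For completeness we recall how the orthogonal case is read off, following \cite{GH19}. The fixed points of $C_n^{\R}$ are $C_n(O)$ by definition. A fixed point of $Sp(T;\C^m)$ is a sum of $m$ characters of $\Z^n$, consisting of real characters and conjugate pairs of non-real ones. These correspond exactly to the irreducible orthogonal representations of $\Z^n$, which are lines and planes. So $\Rep_n(O(m))\to Sp(T;\C^m)^{C_2}$ is a continuous bijection from a compact space to a Hausdorff space, and in the colimit $\Rep_n(O)\cong(\Rep_n^{\R})^{C_2}$.

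The torus $T$ is stably a wedge of $\binom nk$ copies of $S^{k\cdot\sigma}$ for $1\leq k\leq n$. Theorem \ref{thm:main} therefore gives
\[ \pi_j(C_n(O))\cong\bigoplus_{k=1}^n\pi^{C_2}_{j-k\cdot\sigma}(k\R)^{\oplus\binom nk}\,,\hspace{0.8cm}\pi_j(\Rep_n(O))\cong\bigoplus_{k=1}^n\pi^{C_2}_{j-k\cdot\sigma}(\HZ)^{\oplus\binom nk}\,. \]
These groups are evaluated in \cite[Section 3]{GH19}.

\end{document}
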